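\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\bbe}{{\bm\beta}}
\newcommand{\bga}{{\bm\gamma}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
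\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Modules for loop extended Witt algebras]{An elementary approach to Harish-Chandra modules for loop extended Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharma, Chakraborty, Pandey and Eswara Rao showed that an irreducible Harish-Chandra module for a loop extended Witt algebra is uniformly bounded or of highest weight type, and that it is a single point evaluation module whenever it is uniformly bounded or the rank is at least two. We give a short, self-contained proof of this theorem which uses no classification of modules and no $A_n$-covers.
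\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf Notations:}
\begin{itemize}
\item Vector spaces and algebras are over $\C$. We write $\N$ for the positive integers, and $\Z_+$, $\R_+$ for the non-negative integers and reals.
\item Vectors in $\C^n$ appear in boldface, $\ve_1,\dots,\ve_n$ is the standard basis, and $(\vu|\vv)=\sum_i u_iv_i$. The Euclidean norm on $\R^n$ is $|\cdot|$.
\item $B$ is a non-zero finitely generated commutative associative unital algebra. If $\g$ is a Lie algebra, then $\g(B)=\g\otimes B$, and $U(\g)$ is its enveloping algebra.
\item A set of operators \emph{kills} a vector if each of its members does.
\end{itemize}

\section{Introduction}

The Witt algebra $W_n$ consists of the derivations of $A_n=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. Its irreducible modules with finite dimensional weight spaces were found by Mathieu \cite{Mat} for $n=1$. For $n\geq2$, Mazorchuk and Zhao \cite{MZ} proved that such a module is uniformly bounded or a highest weight module, and Billig and Futorny \cite{BF} completed the classification. The algebra $W_n\ltimes A_n$ was treated by Guo, Liu and Zhao \cite{GLiuZ}.

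Loop versions were first studied in rank one, by Guo, Lu and Zhao \cite{GLuZ}, Savage \cite{Sav}, and Cai, L\"u and Wang \cite{CLW}. After a partial result in \cite{CE}, Sharma, Chakraborty, Pandey and Eswara Rao \cite{SCPE} settled the case of arbitrary rank. Their result is Theorem \ref{main} below. Mukherjee \cite{Muk} has since obtained an analogue for full toroidal Lie algebras.

The proof in \cite{SCPE} rests on a good deal of theory. For uniformly bounded modules it uses the classification for the twisted Heisenberg--Virasoro algebra \cite{LZ2}, the $A_n$-cover theorem of \cite{BF}, and the main theorem of \cite{CE}. For the remaining modules it uses the classification for higher rank Virasoro algebras \cite{LZ}, through the arguments of \cite{MZ,GLiuZ}, followed by a case analysis of subquotients.

Here we derive the theorem directly from the brackets. In the uniformly bounded case, one lemma on ideals that act by commuting operators removes both the superfluous copies of $A_n$ and the nilpotent elements of $B$. A count of weights then rules out two evaluation points. In the other case, convexity shows that the weights fill a half-space, and the main point is that this half-space is rational. This follows from a $2\times2$ computation: if $\bmu,\bnu$ are linearly independent weights and $2\bnu-\bmu$ is not a weight, then $\dim V_\bmu\geq2\dim V_\bnu$. Near an irrational boundary the multiplicities could therefore be halved indefinitely.

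Several auxiliary steps adapt known arguments. They are credited in Subsections \ref{known} and \ref{key}, and all are proved in full. Beyond linear algebra and the PBW theorem, we use only the following textbook facts.
\begin{itemize}
\item A finite dimensional commutative unital algebra without non-zero nilpotent elements is a product of copies of $\C$.
\item A convex cone in $\R^n$ other than $\R^n$ lies in a closed half-space bounded by a hyperplane through $\vz$.
\item A non-negative linear combination of vectors in $\R^n$ is a non-negative combination of a linearly independent subset of them (Carath\'eodory).
\item A subgroup of $\R$ is cyclic or dense.
\end{itemize}

\subsection{Organisation of the paper}
Let $S$ be a finite dimensional abelian Lie algebra, possibly zero. Put $\LL_{S,n}=W_n\ltimes(S\otimes A_n)$ and $\LL=W_n\ltimes A_n$. Section \ref{basics} contains the definitions and two simple lemmas. Section \ref{bounded} treats uniformly bounded modules (Theorem \ref{thmb}). In Section \ref{unbounded} we show that all other modules are highest weight modules (Theorem \ref{thmhw}), and then apply Theorem \ref{thmb} to the highest weight space (Theorem \ref{thmu}). Together these give the main result.

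\begin{theorem}[{\cite[Theorem 1.1]{SCPE}}]\label{main}
Let $n\geq1$. Every non-trivial irreducible $\LL_{S,n}(B)$-module $V$ with finite dimensional weight spaces is uniformly bounded or a highest weight module. Suppose that either
\begin{itemize}
\item $V$ is uniformly bounded, or
\item $V$ is a highest weight module and $n\geq2$.
\end{itemize}
Then the action factors through a quotient $\LL(B)$ or $W_n(B)$ of $\LL_{S,n}(B)$. Over this quotient, $V$ is an irreducible module of the same type, and it is a single point evaluation module.
\end{theorem}

\section{Basics}\label{basics}

From now on $\g=\LL_{S,n}$. Put $d_i=t_i\frac{\partial}{\partial t_i}$ and $D(\vu,\vr)=\sum_iu_it^{\vr}d_i$ for $\vu\in\C^n$, $\vr\in\Z^n$. The ideal $S\otimes A_n$ of $\g$ is abelian, and
\begin{align}
[D(\vu,\vr),D(\vv,\vs)]&=D\big((\vu|\vs)\vv-(\vv|\vr)\vu,\ \vr+\vs\big),\label{br1}\\
[D(\vu,\vr),\sigma\otimes t^{\vs}]&=(\vu|\vs)\,\sigma\otimes t^{\vr+\vs}\qquad(\sigma\in S).\label{br2}
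\end{align}
Thus $\g$ is $\Z^n$-graded by the spaces $\g_\vr=D(\C^n,\vr)\oplus(S\otimes t^\vr)$, each of dimension $q=n+\dim S$. The bracket of $\g(B)$ is $[x\otimes b,y\otimes b']=[x,y]\otimes bb'$, and we identify $\g$ with $\g\otimes1$.

\begin{definition}
For a $\g(B)$-module $V$ and $\bmu\in\C^n$, let
\[V_\bmu=\{v\in V: d_iv=\mu_iv\text{ for all }i\},\qquad \Supp(V)=\{\bmu:V_\bmu\neq0\}.\]
We call $V$ a \emph{Harish-Chandra module} if $V=\bigoplus V_\bmu$ and every $\dim V_\bmu$ is finite, and \emph{uniformly bounded} if these dimensions also have a common bound. It is \emph{trivial} if $\g(B)V=0$. It is a \emph{single point evaluation module} if $\g\otimes\ker\eta$ kills $V$ for some unital algebra homomorphism $\eta:B\to\C$.
\end{definition}

Let $V$ be an irreducible Harish-Chandra module. Its support lies in one coset, which we denote by $\bla+\Z^n$. An element of $S\otimes t^{\vz}$ is central and has an eigenvector in a weight space, so it acts by a scalar. In particular, adding such elements to the Cartan subalgebra does not change the weight spaces. The subspace
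\[\mathring S=\{\sigma\in S:(\sigma\otimes t^{\vz})V=0\}\]
has codimension at most one in $S$. For a homomorphism $\eta:B\to\C$ consider the graded ideal
\begin{equation}\label{ideal}
\fI_\eta=\mathring S\otimes A_n\otimes B+\g\otimes\ker\eta
\end{equation}
of $\g(B)$. The quotient of $\g(B)$ by the first summand is $\LL(B)$ or $W_n(B)$. So for the second half of Theorem \ref{main} we have to find $\eta$ with $\fI_\eta V=0$.

\begin{lemma}\label{add}
If $\vr\neq\vs$, then $[\g_\vr,\g_\vs]=\g_{\vr+\vs}$. Hence a vector killed by $\g_\vr\otimes b$ and by $\g_\vs\otimes b'$ is killed by $\g_{\vr+\vs}\otimes bb'$.
\end{lemma}
\begin{proof}
We have $[D(\vu,\vr),D(\vu,\vs)]=(\vu|\vs-\vr)D(\vu,\vr+\vs)$, and the vectors $\vu$ with $(\vu|\vs-\vr)\neq0$ span $\C^n$. By symmetry we may assume $\vs\neq\vz$, and then \eqref{br2} gives $S\otimes t^{\vr+\vs}$.
\end{proof}

\begin{lemma}\label{kill}
An ideal of $\g(B)$ which kills a non-zero vector of an irreducible module kills the whole module.
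\end{lemma}
\begin{proof}
The vectors killed by an ideal form a submodule.
\end{proof}

\section{Uniformly bounded \texorpdfstring{$\LL_{S,n}(B)$}{L(B)}-modules}\label{bounded}

In this section $n\geq1$, and $V$ is an irreducible Harish-Chandra $\g(B)$-module with $\dim V_\bmu\leq N$ for all $\bmu$.

\subsection{Relation to known results}\label{known}
For the Virasoro algebra, \cite{GLuZ} and \cite{Sav} find a cofinite ideal of $B$ that acts trivially, show that it is supported at one point, and then remove the nilpotent elements. The same plan is followed in \cite{Muk}. We borrow these three steps, and the ideals $J_\vr$ below, but we remove the nilpotent elements first. This shortens the other two steps. The device of differentiating a shortest nilpotency relation, in part (3) of the next lemma, is used in \cite{SCPE}; see also \cite{GLiuZ}. In \cite{SCPE} the nilpotency comes from the classification in \cite{LZ2}. Here it comes from parts (1) and (2), of which (1) is the classical fact that derivations preserve the nilradical.

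\subsection{Reduction to \texorpdfstring{$\LL(B)$ or $W_n(B)$}{L(B) or Wn(B)}-modules}
Let $\fa$ be an ideal of $\g(B)$ with $[\fa,\fa]V=0$. Its image generates a commutative unital subalgebra $R$ of $\End(V)$. Let $\fn$ be the ideal of nilpotent elements of $R$. For each $y\in\g(B)$, the commutator $[y,\cdot\,]$ is a derivation of $R$, so
\begin{equation}\label{leib}
[y,z^k]=k[y,z]z^{k-1}\qquad(z\in R,\ k\in\N).
\end{equation}

\begin{lemma}\label{comm}
With this notation:
\begin{enumerate}
\item $[\g(B),\C+\fn]\subseteq\fn$.
\item If $x\in R$ preserves every weight space, then $x\in\C+\fn$.
\item If $x\in\C+\fn$, then $[\g(B),x]$ kills a non-zero vector of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\partial$ be a derivation of $R$ and let $z^k=0$. By the Leibniz rule, $0=\partial^k(z^k)\in k!\,(\partial z)^k+zR$. Hence $\partial z$ is nilpotent.

(2) Let $c$ be an eigenvalue of $x$ on some weight space and put $z=x-c$. If $z^kv=0$, then $z^{k+1}yv=0$ for all $y\in\g(B)$, by \eqref{leib}. So $\bigcup_k\ker z^k$ is a non-zero submodule, and it equals $V$. Thus $z$ is nilpotent on each weight space, and $z^N=0$.

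(3) Write $x=c+z$ with $z\in\fn$, and take the least $k\in\N$ with $z^k=0$. By \eqref{leib}, every $[y,x]=[y,z]$ kills the non-zero space $z^{k-1}V$.
\end{proof}

\begin{prop}\label{propS}
The ideal $\mathring S\otimes A_n\otimes B$ kills $V$.
\end{prop}
\begin{proof}
Fix $\sigma\in\mathring S$ and take $\fa=\sigma\otimes A_n\otimes B$. Let $I_k\in R$ be the action of $\sigma\otimes t_1^k$, and let $\partial_j=[t_1^jd_1,\cdot\,]$. Then $I_0=0$ and $\partial_jI_k=kI_{j+k}$. As $I_1I_{-1}$ preserves the weight spaces, parts (2) and (1) of Lemma \ref{comm} give
\[\partial_1(I_1I_{-1})=I_2I_{-1}\in\fn,\qquad \partial_3(I_2I_{-1})=2I_5I_{-1}-I_2^2\in\fn.\]
Multiplying the second relation by $I_2$ and using the first, we get $I_2^3\in\fn$, so $I_2\in\fn$. By part (3), $[\g(B),\sigma\otimes t_1^2]=\fa$ kills a non-zero vector. Now apply Lemma \ref{kill}.
\end{proof}

\subsection{The action of \texorpdfstring{$B$}{B}}
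Let $J=\{b\in B:(\g\otimes b)V=0\}$. This is an ideal of $B$, because $\g=[\g,\g]$. Fix $\bga\in\C^n$ whose coordinates are linearly independent over $\mathbb{Q}$, and put $h=D(\bga,\vz)$. Then $\operatorname{ad}h$ acts on the spaces $\g_\vr$ by the pairwise distinct scalars $(\bga|\vr)$.

\begin{prop}\label{propB}
If $V$ is non-trivial, then $B/J\cong\C$.
\end{prop}
\begin{proof}
{\bf Claim 1:} $B/J$ has no non-zero nilpotent elements.

It suffices to show that $b^2\in J$ implies $b\in J$. In this situation Lemma \ref{comm} applies to $\fa=\g\otimes bB$. The element $h\otimes b$ preserves the weight spaces, so
\[\fa'=[\g(B),h\otimes b]=\bigoplus_{\vr\neq\vz}\g_\vr\otimes bB\]
acts by elements of $\fn$, and $K=\{v\in V:\fa'v=0\}$ is non-zero. By part (1) of that lemma, $\g_\vz\otimes bB=[\g_{-\ve_1},\g_{\ve_1}\otimes bB]$ also acts by elements of $\fn$. Since $\g_\vz\otimes B$ normalises $\fa'$, it preserves $K$. Hence some $K\cap V_\bmu$ is non-zero, and $\g_\vz\otimes bB$ acts on this finite dimensional space by commuting nilpotent operators. They have a common non-zero null vector, which is then killed by all of $\fa$. By Lemma \ref{kill}, $b\in J$.

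\smallskip\noindent
{\bf Claim 2:} $B/J$ is finite dimensional.

Fix $\bmu\in\Supp(V)$. For $\vr\neq\vz$, let $J_\vr=\{b\in B:(\g_\vr\otimes b)V_\bmu=0\}$. This is the kernel of a linear map $B\to\Hom(\g_\vr\otimes V_\bmu,V_{\bmu+\vr})$, so its codimension is at most $m=qN^2$. It is an ideal, since $h\otimes b'$ preserves $V_\bmu$ and $[h\otimes b',\g_\vr\otimes b]=\g_\vr\otimes bb'$.

Let $b$ lie in the intersection of the $4n$ ideals $J_{\pm\ve_i}$, $J_{\pm2\ve_i}$. We show that $b\in J$, which proves the claim. By Lemma \ref{add}, $J_\vr$ contains a power of $b$, first for each non-zero multiple $\vr$ of some $\ve_i$, and then for every $\vr\neq\vz$. As $\dim B/J_\vr\leq m$, it follows that $b^m\in J_\vr$ for all $\vr\neq\vz$. Using $\g_\vz=[\g_{\ve_1},\g_{-\ve_1}]$, we see that the ideal $\g\otimes b^{2m}B$ kills $V_\bmu$. So $b^{2m}\in J$ by Lemma \ref{kill}, and $b\in J$ by Claim 1.

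\smallskip
Thus $B/J$ is a product of $p$ copies of $\C$, and $p\geq1$ because $V$ is non-trivial.

\smallskip\noindent
{\bf Claim 3:} $p=1$.

Otherwise let $\varepsilon,\varepsilon'$ be the identity elements of two different factors. Then $\g\otimes\varepsilon$ and $\g\otimes\varepsilon'$ are commuting ideals of $\g(B/J)$. By Lemma \ref{kill} and the definition of $J$, neither kills a non-zero vector.

For $0\neq v\in V$ let $T(v)=\{\vr:(\g_\vr\otimes\varepsilon)v\neq0\}$, and choose $\vs\in T(v)$. If $2\vr\neq\vs$, then $\vr$ or $\vs-\vr$ lies in $T(v)$, by Lemma \ref{add}. So $T(v)\cup(\vs-T(v))$ omits at most one point of $\Z^n$. Consequently $T(v)$ has lower density at least $1/2$, where the lower density of $T\subseteq\Z^n$ is the translation invariant quantity
\[\liminf_{k\to\infty}\ \frac{\#(T\cap[-k,k]^n)}{(2k+1)^n}.\]
The same holds with $\varepsilon'$ in place of $\varepsilon$.

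The operator $h\otimes\varepsilon$ preserves the weight spaces, so it has an eigenvector $v$, with eigenvalue $c$ say. It acts on $(\g_\vr\otimes\varepsilon)v$ by $c+(\bga|\vr)$. As $T(v)$ is infinite, it has infinitely many eigenvalues. Each eigenspace $E$ is spanned by weight vectors and is stable under $\g\otimes\varepsilon'$. Applying the previous paragraph to $\varepsilon'$ and a weight vector of $E$, we find that $\{\vr:E\cap V_{\bla+\vr}\neq0\}$ has lower density at least $1/2$. But a point of $\Z^n$ lies in at most $N$ of these sets. So there are at most $2N$ eigenspaces, a contradiction.
\end{proof}

\subsection{Final result: Uniformly bounded case}

\begin{theorem}\label{thmb}
Let $n\geq1$ and let $V$ be an irreducible uniformly bounded $\LL_{S,n}(B)$-module. Then $\fI_\eta V=0$ for some homomorphism $\eta:B\to\C$.
\end{theorem}
\begin{proof}
If $V$ is non-trivial, take $\eta:B\to B/J\cong\C$ and use Propositions \ref{propS} and \ref{propB}. If $V$ is trivial, any $\eta$ will do, and one exists by the Nullstellensatz.
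\end{proof}

\section{Non-uniformly bounded \texorpdfstring{$\LL_{S,n}(B)$}{L(B)}-modules}\label{unbounded}

\subsection{Highest weight modules}
A decomposition $\Z^n=M\oplus\Z\bbe$ with $\bbe\neq\vz$ gives a triangular decomposition $\g=\g^-\oplus\g_M\oplus\g^+$, where
\[\g_M=\bigoplus_{\vr\in M}\g_\vr,\qquad\g^\pm=\bigoplus_{\vr\in M\pm\N\bbe}\g_\vr.\]

\begin{definition}
A $\g(B)$-module is a \emph{highest weight module} if, for some such $M$ and $\bbe$, it is generated by a non-zero weight vector killed by $\g^+(B)$. For $n=1$ both $\bbe=1$ and $\bbe=-1$ are allowed.
\end{definition}

For $n\geq2$ we have, as observed in \cite{SCPE},
\begin{equation}\label{levi}
\g_M\cong\LL_{S',n-1},\qquad S'=S\oplus\C.
\end{equation}
Indeed, after a monomial change of the variables $t_i$ we may assume $M=\{\vr:r_n=0\}$. By \eqref{br1} and \eqref{br2}, the elements $t^\vr d_n$ with $\vr\in M$ then span one more copy of $A_{n-1}$.

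\subsection{A key result}\label{key}
In this subsection $V$ is an irreducible Harish-Chandra $\g(B)$-module which is not uniformly bounded. It is non-trivial, so $\g(B)$ kills no non-zero vector. We extend a linear form $\ell:\R^n\to\R$ to $\C^n$ by $\ell(\bmu)=\ell(\operatorname{Re}\bmu)$.

\begin{theorem}\label{thmhw}
There is a linear form $\ell$ with $\ell(\Z^n)=\Z$ which attains a maximum $c$ on $\Supp(V)$, and such that the dimensions of the spaces $V_\bnu$ with $\ell(\bnu)=c$ are bounded. In particular, $V$ is a highest weight module for $M=\Z^n\cap\ker\ell$ and any $\bbe\in\Z^n$ with $\ell(\bbe)=1$.
\end{theorem}

We need four lemmas. The first is the familiar dimension count which produces generalised highest weight vectors \cite{Su,MZ}, with generators of $B$ included as in \cite{CLW}. The second is a form of Mathieu's \cite[Lemma 1.6]{Mat}, and its proof follows his idea. The third is a variant of the convexity argument for cut modules in \cite{MZ}, applied to the degrees that kill a vector instead of to the missing weights. The fourth takes the place of the classification in \cite{LZ}.

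\begin{definition}
We call $\va\in\Z^n$ a \emph{vanishing direction} if every $v\in V$ has the following property:
\begin{equation}\label{van}
\text{for each $\vr\in\Z^n$ and $b\in B$,}\quad(\g_{\vr+k\va}\otimes b)v=0\quad\text{for all large }k\in\N.
\end{equation}
The bound on $k$ may depend on $v$, $\vr$ and $b$.
\end{definition}

Since $[\g_{\vr+k\va}\otimes b,\g_\vs\otimes b']\subseteq\g_{\vr+\vs+k\va}\otimes bb'$, the vectors satisfying \eqref{van} form a submodule. So it is enough to check \eqref{van} for one non-zero vector. Positive integer multiples of a vanishing direction are vanishing directions, and $\vz$ is not one.

\begin{lemma}\label{exist}
A vanishing direction exists.
\end{lemma}
\begin{proof}
Let $F=\{\vz,\pm\ve_1,\dots,\pm\ve_n\}$, and let $B_1$ be a finite dimensional subspace which contains $1$ and generates $B$. As $V$ is not uniformly bounded, there is $\va\in\Z^n$ with $|\va|>3$ and
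\[\dim V_{\bla-\va}>q\,\dim B_1\sum_{\vf\in F}\dim V_{\bla+\vf}.\]
Then some non-zero $v\in V_{\bla-\va}$ is killed by $\g_{\va+\vf}\otimes B_1$ for all $\vf\in F$.

Fix $\vr$ and $b$. For all large $k$, the element $b$ is a sum of products of $k$ elements of $B_1$, and $\vr=\vf_1+\dots+\vf_k$ with $\vf_i\in F$, $\vf_1=\ve_1$ and $\vf_2=-\ve_1$. Add up $\va+\vf_1,\dots,\va+\vf_k$ in this order. No partial sum equals the next term: the first two terms differ, and a sum of two or more terms has norm at least $2(|\va|-1)>|\va|+1$. Repeated use of Lemma \ref{add} gives $(\g_{\vr+k\va}\otimes b)v=0$.
\end{proof}

\begin{lemma}\label{ray}
If $\va$ is a vanishing direction and $\bmu\in\bla+\Z^n$, then $V_{\bmu+k\va}=0$ for all large $k$.
\end{lemma}
\begin{proof}
Choose $\vu$ with $(\vu|\va)=1$, and put $L_j=D(\vu,j\va)$ and $X_k=V_{\bmu+k\va}$. Then $[L_i,L_j]=(j-i)L_{i+j}$, and $L_0$ acts on $X_k$ by $(\vu|\bmu)+k$. Choose $p\in\N$ such that
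\[K=\{v\in V:L_jv=0\text{ for all }j\geq p\}\]
contains the finite dimensional space $X_0+X_1$. The space $K$ is stable under $L_1$ and $L_2$.

Let $k>|(\vu|\bmu)|$ and $w\in X_k$. Take $j>k$ with $L_jw=0$. Then $L_jL_{-j}w=-2j((\vu|\bmu)+k)w$, so $w\in L_jX_{k-j}$. Now $L_j$ is a linear combination of products of $L_1$ and $L_2$ of total degree $j$. Such a product carries $X_{k-j}$ to $X_k$ in steps of one or two, and $k-j<0<k$, so it passes through $X_0$ or $X_1$. Therefore $w\in K$.

Thus $L_pX_k=0$ for all large $k$. It follows that $2pL_0=[L_{-p},L_p]$ kills $X_k$ for all large $k$, which forces $X_k=0$ for all large $k$.
\end{proof}

\begin{lemma}\label{half}
Let $n\geq2$. There is a non-zero linear form $\ell:\R^n\to\R$ such that
\begin{equation}\label{mono}
\dim V_\bnu\leq q\dim V_\bmu\qquad\text{whenever }\bmu,\bnu\in\bla+\Z^n\text{ and }\ell(\bmu)<\ell(\bnu).
\end{equation}
\end{lemma}
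\begin{proof}
Let $\Sigma$ be the set of $\vs\in\Z^n\setminus\{\vz\}$ such that $\g_\vs$ kills some non-zero vector.

\smallskip\noindent
{\bf Claim:} If $\va$ is a vanishing direction and $\vs\in\Sigma$, then $\va+\vs$ is a vanishing direction.

Let $\g_\vs w=0$ with $w\neq0$, and fix $\vr$ and $b$. For all large $k$, \eqref{van} and Lemma \ref{add} show that
\begin{equation}\label{chain}
(\g_{\vr+k\va+j\vs}\otimes b)w=0\ \text{ for all }j\in\Z_+,\quad\text{provided that }\vs\notin\vr+k\va+\Z_+\vs.
\end{equation}
Suppose that $\va\in-\R_+\vs$. Then $k\va+j\vs=\vz$ has solutions with $j\in\Z_+$ and $k$ arbitrarily large, and the proviso holds whenever $\vr\notin\R\vs$. So $\g_\vr\otimes B$ kills $w$ for all $\vr\notin\R\vs$. As $n\geq2$, these spaces generate $\g(B)$ by Lemma \ref{add}, which is a contradiction. Hence $\va\notin-\R_+\vs$, and the distance from $k\va$ to this ray tends to infinity. So for each $\vr$ the proviso holds for all large $k$. Taking $j=k$ in \eqref{chain} proves the claim.

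\smallskip
Fix a vanishing direction $\va$. Suppose that $-\va$ lies in the convex cone generated by $\Sigma$. Then it is a non-negative combination of linearly independent elements of $\Sigma$, and the coefficients are necessarily rational. So $m\va+\vs_1+\dots+\vs_k=\vz$ for some $m\in\N$ and $\vs_i\in\Sigma$. By the claim, $\vz$ is a vanishing direction, which is false.

The cone is therefore proper, and some linear form $\ell\neq0$ is non-negative on $\Sigma$. If $\ell(\bmu)<\ell(\bnu)$, then $\g_{\bmu-\bnu}$ kills no non-zero vector. So the action map $V_\bnu\to\Hom(\g_{\bmu-\bnu},V_\bmu)$ is injective.
\end{proof}

\begin{lemma}\label{double}
Let $\bnu\in\bla+\Z^n$ and $\vr\in\Z^n$ be linearly independent over $\C$. If $V_{\bnu+\vr}=0$, then $\dim V_{\bnu-\vr}\geq2\dim V_\bnu$.
\end{lemma}
\begin{proof}
Choose $\vu_1,\vu_2\in\C^n$ with $(\vu_1|\vr)=(\vu_2|\bnu)=1$ and $(\vu_1|\bnu)=(\vu_2|\vr)=0$. For $v\in V_\bnu$ we have $\g_\vr v=0$, so \eqref{br1} gives
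\[D(\vu_i,\vr)D(\vu_j,-\vr)v=-\big((\vu_i|\vr)(\vu_j|\bnu)+(\vu_j|\vr)(\vu_i|\bnu)\big)v=
\begin{cases}0&\text{if }i=j,\\-v&\text{if }i\neq j.\end{cases}\]
Hence the map $V_\bnu\oplus V_\bnu\to V_{\bnu-\vr}$, $(v_1,v_2)\mapsto D(\vu_1,-\vr)v_1+D(\vu_2,-\vr)v_2$, is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhw}]
Let $\va$ be a vanishing direction. If $n=1$, then $\bla+\Z$ is a finite union of progressions $\bmu+\Z\va$. By Lemma \ref{ray}, the form $\ell(x)=\operatorname{sgn}(\va)x$ is bounded above on $\Supp(V)$, and it has the required properties.

Let $n\geq2$ and take $\ell$ from Lemma \ref{half}. By Lemma \ref{ray}, some point of $\bla+\Z^n$ is not a weight. So \eqref{mono} shows that $c=\sup\ell(\Supp(V))$ is finite. It also shows that every $\bmu\in\bla+\Z^n$ with $\ell(\bmu)<c$ is a weight.

Suppose that $\ell(\Z^n)$ is dense in $\R$. Among the non-zero weights $\bmu$ with $\ell(\bmu)<c$, choose one with $\dim V_\bmu$ least, and put $\delta=c-\ell(\bmu)$. The group $\Z^n\cap\C\bmu$ is cyclic, so its image under $\ell$ is discrete. Hence there is $\vr\in\Z^n\setminus\C\bmu$ with $\delta/2<\ell(\vr)<\delta$. Put $\bnu=\bmu+\vr$. Then $\bnu$ and $\vr$ are linearly independent, and
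\[\ell(\bnu)<c<\ell(\bnu+\vr).\]
So $\bnu$ is a non-zero weight and $V_{\bnu+\vr}=0$. Lemma \ref{double} gives $\dim V_\bmu\geq2\dim V_\bnu>\dim V_\bnu$, contrary to the choice of $\bmu$.

Thus $\ell(\Z^n)$ is cyclic, and after multiplying $\ell$ by a positive number we have $\ell(\Z^n)=\Z$. The supremum $c$ is then attained. Finally, \eqref{mono} with one fixed $\bmu$ such that $\ell(\bmu)<c$ bounds $\dim V_\bnu$ for all $\bnu$ with $\ell(\bnu)=c$.
\end{proof}

\subsection{Final result: Non-uniformly bounded case}
As in \cite{SCPE}, the evaluation property is inherited from the highest weight space.

\begin{theorem}\label{thmu}
Let $n\geq2$ and let $V$ be an irreducible Harish-Chandra $\LL_{S,n}(B)$-module which is not uniformly bounded. Then $\fI_\eta V=0$ for some homomorphism $\eta:B\to\C$.
\end{theorem}
\begin{proof}
Take $\ell$, $c$, $M$ and $\bbe$ from Theorem \ref{thmhw}, and put $Z=\bigoplus_{\ell(\bnu)=c}V_\bnu$. Then $\g^+(B)Z=0$. For $0\neq z\in Z$, the PBW theorem gives $V=U(\g^-(B))U(\g_M(B))z$, and comparing values of $\ell$ gives $Z=U(\g_M(B))z$. So, through \eqref{levi}, $Z$ is an irreducible $\LL_{S',n-1}(B)$-module. Its weight spaces are the spaces $V_\bnu$ with $\ell(\bnu)=c$, so it is uniformly bounded.

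The elements $\sigma\otimes t^\vz$ with $\sigma\in\mathring S$ kill $Z$. Hence Theorem \ref{thmb}, applied to $Z$, gives $\eta$ such that $\fI_\eta\cap\g_M(B)$ kills $Z$. As $\fI_\eta$ is a graded ideal,
\[\fI_\eta V=\fI_\eta\,U(\g^-(B))Z\subseteq U(\g^-(B))\,\fI_\eta Z\subseteq U(\g^-(B))\,\g^-(B)Z.\]
The right hand side meets $Z$ trivially. So the submodule $\fI_\eta V$ is proper, and it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Theorem \ref{thmhw}. In both listed cases, Theorem \ref{thmb} or Theorem \ref{thmu} gives $\eta$ with $\fI_\eta V=0$. By \eqref{ideal}, the action factors through $\LL_{S/\mathring S,n}(B)$, which is $\LL(B)$ or $W_n(B)$, and $V$ is a single point evaluation module for this algebra. Passing to the quotient changes neither the submodules, nor the weight spaces, nor the highest weight vectors.
\end{proof}

\subsection{Applications and remarks}

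\begin{cor}
For $n\geq2$, every irreducible Harish-Chandra $\LL_{S,n}(B)$-module stays irreducible over $\LL_{S,n}$. In particular, every irreducible Harish-Chandra $W_n(B)$-module is obtained from an irreducible $W_n$-module by evaluation at one point.
\end{cor}
\begin{proof}
By Theorems \ref{thmb} and \ref{thmu}, $x\otimes b$ acts as $\eta(b)x$. For the second statement take $S=0$.
\end{proof}

\begin{remark}
With $S=0$ and $B=\C$, Subsection \ref{key} proves the dichotomy of Mazorchuk and Zhao for $W_n$, between uniformly bounded and highest weight modules, without the classification in \cite{LZ}. The explicit lists of irreducible modules for $W_n$ and $\LL$ are not part of Theorem \ref{main} and are not reproved here; for them see \cite{BF,GLiuZ}.
\end{remark}

\begin{remark}
The hypothesis $n\geq2$ in Theorem \ref{thmu} cannot be dropped. For $n=1$ there are irreducible highest weight Harish-Chandra modules supported at several points \cite{GLuZ,Sav}. In that case $\g_M$ is abelian, and Theorem \ref{thmb} does not apply to the highest weight space.
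\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} Y. Billig and V. Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016), 199--216.

\bibitem{CLW} Y. Cai, R. L\"u and Y. Wang, \emph{Weight modules for map (super)algebra related to the Virasoro algebra}, arXiv:2007.02582.

\bibitem{CE} P. Chakraborty and S. Eswara Rao, \emph{Partial classification of irreducible modules for loop-Witt algebras}, J. Lie Theory 32 (2022), 267--279.

\bibitem{GLiuZ} X. Guo, G. Liu and K. Zhao, \emph{Irreducible Harish-Chandra modules over extended Witt algebras}, Ark. Mat. 52 (2014), 99--112.

\bibitem{GLuZ} X. Guo, R. Lu and K. Zhao, \emph{Classification of irreducible Harish-Chandra modules over the loop-Virasoro algebra}, arXiv:0801.4217.

\bibitem{LZ} R. Lu and K. Zhao, \emph{Classification of irreducible weight modules over higher rank Virasoro algebras}, Adv. Math. 206 (2006), 630--656.

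\bibitem{LZ2} R. Lu and K. Zhao, \emph{Classification of irreducible weight modules over the twisted Heisenberg--Virasoro algebra}, Commun. Contemp. Math. 12 (2010), 183--205.

\bibitem{Mat} O. Mathieu, \emph{Classification of Harish-Chandra modules over the Virasoro Lie algebra}, Invent. Math. 107 (1992), 225--234.

\bibitem{MZ} V. Mazorchuk and K. Zhao, \emph{Supports of weight modules over Witt algebras}, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011), 155--170; arXiv:0906.0947.

\bibitem{Muk} S. Mukherjee, \emph{Classification of irreducible Harish-Chandra modules over map full toroidal Lie algebras}, arXiv:2508.11448.

\bibitem{Sav} A. Savage, \emph{Classification of irreducible quasifinite modules over map Virasoro algebras}, Transform. Groups 17 (2012), 547--570; arXiv:1107.4365.

\bibitem{SCPE} S. S. Sharma, P. Chakraborty, R. K. Pandey and S. Eswara Rao, \emph{Representations of loop extended Witt algebras}, arXiv:2212.04904.

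\bibitem{Su} Y. Su, \emph{Classification of simple Harish-Chandra modules over the high rank Virasoro algebras}, arXiv:math/9906116.

\end{thebibliography}
\end{document}
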